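\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cK}{c_{\mathrm{Kummer}}}

\title[Explicit denominators for reductions of points]{Explicit denominators for reductions of points on algebraic groups}
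\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a point on the product of an abelian variety and a torus over a number field, and a prime number $\ell$. Lombardo and Perucca wrote the density of the primes at which the point has order coprime to $\ell$ as an $\ell$-adic integral. They showed that it is a rational number whose denominator divides, up to a power of $\ell$, the value at $\ell$ of a polynomial depending only on the dimension. We give a short proof of these results, with an explicit polynomial. The point is that the bound on the integral holds for every closed subgroup of $\GL_b(\Z_\ell)$, and follows from a scaling argument. We use neither model theory nor resolution of singularities, and no theorem on the size of Galois images.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reductions of order coprime to $\ell$}
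Fix a number field $K$, a connected commutative algebraic group $A/K$, a point $\alpha\in A(K)$ and a prime number $\ell$. For almost all primes $\p$ of $K$ (that is, for all but finitely many) we can reduce $\alpha$ to an element of the finite group $A(\F_\p)$. We are interested in the natural density
\[
\Dens_\ell(\alpha):=\Dens\{\p \,:\, \ell\nmid\ord(\alpha\bmod\p)\}.
\]
The existence of this density is part of each of the theorems below.

\subsection{History of the problem}
The question goes back to Hasse \cite{Hasse}, who studied the multiplicative group over $\Q$. Pink \cite{Pink} and Jones and Rouse \cite{JR} approached it through the Galois action on the $\ell$-power division points of $\alpha$, and \cite[Theorem 3.8]{JR} gives an integral formula when the Kummer extensions are maximal. Lombardo and Perucca \cite{LP} removed the maximality assumption, proved that the density is rational, and bounded its denominator uniformly. Bruin and Perucca \cite{BP} extended these results to several primes $\ell$ at once, relying on the argument of \cite{LP} for the denominators.

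We give new proofs of the main results of \cite{LP}, namely Theorems 1, 2 and 3 of that paper, which keep their numbers here. We do not revisit its algorithm for elliptic curves or its estimate for $\Dens_\ell(\ell^n\alpha)$.

\subsection{The integral formula}
Let $b$ be the rank of the Tate module $T_\ell A$, and let $\G\subseteq\GL_b(\Z_\ell)$ be the image of the Galois representation on it.

\begin{thm}\label{thm:formula}
If the Kummer extensions of $\alpha$ have eventual maximal growth (Definition \ref{def:growth}), then
\[
\Dens_\ell(\alpha)=\cK\int_{\G}\ell^{-v_\ell(\det(x-I))}\,w(x)\,d\mu_{\G}(x),
\]
with $\cK$ and $w$ as in \eqref{eq:cw}. The constant $\cK$ is a power of $\ell$, and the function $w$ is locally constant with values in $\{0\}\cup\{\ell^{-j}:j\geqslant0\}$.
\end{thm}

\subsection{Rationality and denominators}
Put
\[
q_b(t):=\prod_{m=1}^{2b(b+1)}(t^m-1).
\]

\begin{thm}\label{thm:rational}
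Under the assumption of Theorem \ref{thm:formula}, the number $\Dens_\ell(\alpha)$ is rational. More precisely, $q_b(\ell)^{b+1}\Dens_\ell(\alpha)\in\Z[1/\ell]$.
\end{thm}

\begin{thm}\label{thm:uniform}
For $g\geqslant1$ set $p_g(t):=q_{2g}(t)^{2g+1}$. For every number field $K$, every $g$-dimensional product $A/K$ of an abelian variety and a torus, every prime number $\ell$ and every $\alpha\in A(K)$, we have
\[
p_g(\ell)\Dens_\ell(\alpha)\in\Z[1/\ell].
\]
\end{thm}

Both theorems come from the following statement, which involves no arithmetic.

\begin{thm}\label{thm:integral}
Let $G$ be any closed subgroup of $\GL_b(\Z_\ell)$, and let $w:G\to\Z[1/\ell]$ be locally constant. Then
\[
q_b(\ell)^{b+1}\int_G\ell^{-v_\ell(\det(x-I))}\,w(x)\,d\mu_G(x)\in\Z[1/\ell].
\]
\end{thm}

\subsection{The method}
In \cite{LP} the denominators are bounded by Macintyre's uniform rationality theorem for definable $\ell$-adic integrals \cite{Mac}. To apply it, all the groups $\G$ must be described by one definable family, and this takes results of Bogomolov, Faltings, Pink, Richardson and Serre. Bertrand's theorem on Kummer extensions is needed to reach an arbitrary point $\alpha$.

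None of these results is used here. We prove Theorem \ref{thm:integral} locally on $G$. Near an element that is not unipotent, the problem reduces to a smaller value of $b$. Near a unipotent element, the integrand is weighted homogeneous on a slice transverse to the conjugacy class, and rescaling the slice contributes one factor $\ell^m-1$. Besides basic facts on algebraic groups and Lie theory, we quote three theorems: Chebotarev's density theorem, the Jacobson--Morozov theorem and, for Theorem \ref{thm:uniform} only, Weil's theorem on Frobenius eigenvalues.

The individual techniques are known. Descent followed by homogeneity along the nilpotent cone is Harish-Chandra's method for studying invariant distributions \cite{HC}; see \cite{Tsai} for a recent use. The slices and their scalings are those of Slodowy \cite{Slo}, and rescaling a homogeneous integrand is a standard device for local zeta functions \cite{Igusa}. Lemma \ref{lem:frob} is the fixed-point criterion of \cite{Pink,JR}. The reading of the integrand as the measure of a fibre, on which we base the proof of Theorem \ref{thm:formula}, is observed in \cite[\S4.4]{LP}. The eigenvalue argument in Proposition \ref{prop:product} is adapted from Serre \cite{SerreCong}.

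\subsection{Notation}
We write $|z|=\ell^{-v_\ell(z)}$, with $|0|=0$, and
\[
\Delta(x):=|\det(x-I)|.
\]
The determinant on the zero space is $1$. The Haar probability measure of a compact group $G$ is $\mu_G$, and $dz$ is the Haar measure on $\Q_\ell^d$ giving mass $1$ to $\Z_\ell^d$ (also for $d=0$).

Manifolds are $\Q_\ell$-analytic, and vector spaces are finite-dimensional over $\Q_\ell$. We use the following standard facts \cite[Part II]{SerreLie}. A compact subgroup $G$ of $\GL(V)$ is a Lie subgroup. We denote its Lie algebra by $\g\subseteq\End(V)$; the logarithm identifies a neighbourhood of $I$ in $G$ with a neighbourhood of $0$ in $\g$. In a chart centred at $I$, all sufficiently small balls around $I$ are subgroups. Continuous homomorphisms of Lie groups are analytic, and surjective ones between compact Lie groups are submersions.

\section{Division points and Kummer extensions}

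\subsection{Affine groups}
Let $T$ be a free $\Z_\ell$-module of finite rank. An element $(t,x)$ of $\Aff(T):=T\rtimes\Aut(T)$ acts on $T$ and on $T\otimes\Q_\ell$ by $v\mapsto xv+t$. A closed subgroup $\Gamma$ of $\Aff(T)$ has a \emph{linear part} $G$, its image in $\Aut(T)$, and a \emph{translation part}
\[
N:=\{t\in T:(t,I)\in\Gamma\},
\]
which is a $G$-stable $\Z_\ell$-submodule of $T$. We have $G=\Gamma/N$. For $x\in G$ the set $\{t:(t,x)\in\Gamma\}$ is a coset $t_x+N$, and we define
\[
B_x:=\{v\in T:(I-x)v\in t_x+N\},\qquad w_\Gamma(x):=\mu_T(B_x).
\]
Thus $B_x$ is the set of points fixed by some element of $\Gamma$ above $x$.

\subsection{The arboreal representation}
Let $T=T_\ell A$, and write $\ell^{-n}\alpha$ for the preimage of $\alpha$ in $A(\overline K)$ under multiplication by $\ell^n$. The set $\varprojlim\ell^{-n}\alpha$ is a $T$-torsor. Once a base point is chosen, the Galois action on it becomes a continuous homomorphism
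\[
\Gal(\overline K/K)\to\Aff(T),
\]
the \emph{arboreal representation}. Its image $\Gamma$ has linear part $\G$.

\begin{lem}\label{lem:frob}
For almost all $\p$, the arboreal representation is unramified at $\p$, and $(\alpha\bmod\p)$ has order coprime to $\ell$ if and only if a Frobenius element at $\p$ fixes a point of $T$.
\end{lem}

\begin{proof}
Multiplication by $\ell$ on $A$ is finite \'etale. After inverting finitely many primes of $K$, we can therefore extend $A$ to a commutative group scheme of finite type on which $[\ell]$ is finite \'etale, and extend $\alpha$ to a section. All the schemes $[\ell^n]^{-1}(\alpha)$ are then finite \'etale over this base. So at each remaining prime the representation is unramified, and the fixed points of Frobenius in $\ell^{-n}\alpha$ correspond to the $\ell^n$-th division points of $(\alpha\bmod\p)$ in $A(\F_\p)$.

An element of a finite abelian group has order coprime to $\ell$ exactly when it is divisible by every power of $\ell$. The lemma follows, because an inverse limit of non-empty finite sets is non-empty.
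\end{proof}

\subsection{The growth condition}
Set $K_n:=K(A[\ell^n])$ and $K_{\alpha,n}:=K_n(\ell^{-n}\alpha)$, so that $\Gal(K_{\alpha,n}/K)$ is the reduction of $\Gamma$ modulo $\ell^n$.

\begin{defi}[{\cite[\S2.2]{LP}}]\label{def:growth}
The Kummer extensions of $\alpha$ have \emph{eventual maximal growth} if, for some $n_0$ and all $n'\geqslant n\geqslant n_0$:
\begin{enumerate}
\item[(i)] the extensions $K_{\alpha,n}/K_n$ and $K_{n'}/K_n$ are linearly disjoint;
\item[(ii)] the degree of $K_{\alpha,n'}$ over $K_{n'}(\ell^{-n}\alpha)$ is $\ell^{b(n'-n)}$.
\end{enumerate}
\end{defi}

In \cite{LP} there is also a condition on the growth of the fields $K_n$, which we shall not need. For $x\in\G$, let $x_n$ be its reduction modulo $\ell^n$, and let $\mathcal W_n(x)$ be the set of $t\in A[\ell^n]$ with $(t,x_n)\in\Gal(K_{\alpha,n}/K)$. Following \cite{LP}, for $n\geqslant n_0$ we put
\begin{equation}\label{eq:cw}
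\cK:=\frac{\ell^{bn}}{[K_{\alpha,n}:K_n]},\qquad
w(x):=\frac{\#\big(\im(x_n-I)\cap\mathcal W_n(x)\big)}{\#\im(x_n-I)}.
\end{equation}

\begin{lem}\label{lem:dictionary}
Under the conditions of Definition \ref{def:growth}, the translation part $N$ of $\Gamma$ is open in $T$. Moreover $\cK=[T:N]$ and $w=w_\Gamma$, whichever $n\geqslant n_0$ is used in \eqref{eq:cw}.
\end{lem}

\begin{proof}
Let $n\geqslant n_0$. The group $N$ is the Galois group of $\bigcup_m K_{\alpha,m}$ over $\bigcup_m K_m$, so by (i) its reduction modulo $\ell^n$ is $\Gal(K_{\alpha,n}/K_n)$. By (ii) and (i) this reduction has order $\ell^{b(n-n_0)}[K_{\alpha,n_0}:K_{n_0}]$. Hence $[T:N+\ell^nT]=\cK$ does not depend on $n$. As $N$ is closed, it contains $\ell^{n_0}T$ and has index $\cK$.

It follows that $\mathcal W_n(x)=(t_x+N)/\ell^nT$. The non-empty fibres of $I-x_n$ all have the same size, so $w(x)$ is the proportion of $v\in T/\ell^nT$ with $(I-x_n)v\in\mathcal W_n(x)$. This proportion is $\mu_T(B_x)$.
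\end{proof}

\section{The density as an integral}

\subsection{Counting fixed points}
We use Chebotarev's theorem in the following form \cite[Chapter I, \S2.2, Corollary 2]{SerreAb}. Let $\Gamma$ be the group of a Galois extension of $K$ unramified at almost all primes, and let $S\subseteq\Gamma$ be stable under conjugation, with boundary of measure zero. Then the primes whose Frobenius class lies in $S$ have natural density $\mu_\Gamma(S)$.

\begin{prop}\label{prop:density}
Let $T$ be a free $\Z_\ell$-module of finite rank, and let $\Gamma$ be the image of a continuous homomorphism $\Gal(\overline K/K)\to\Aff(T)$ unramified at almost all primes. Let $G$ be its linear part, and suppose that its translation part $N$ is open in $T$. Then $w_\Gamma$ is locally constant with values in $\{0\}\cup\{\ell^{-j}:j\geqslant0\}$, and the primes whose Frobenius elements have a fixed point in $T$ have natural density
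\begin{equation}\label{eq:density}
[T:N]\int_G\Delta(x)\,w_\Gamma(x)\,d\mu_G(x).
\end{equation}
\end{prop}

\begin{proof}
The set $B_x$ is empty or a coset of the open subgroup $\{v\in T:(I-x)v\in N\}$, which gives the values of $w_\Gamma$. If $\ell^nT\subseteq N$, then $B_x$ depends only on $(t_x,x)$ modulo $\ell^n$. So $w_\Gamma$ is locally constant as a function on $\Gamma$, hence also on the quotient $G$.

Let $S$ be the set of elements of $\Gamma$ with a fixed point in $T$. It is stable under conjugation, and it is closed because $T$ is compact. Its fibre over $x\in G$ is $(I-x)B_x$, and
\[
\mu_T\big((I-x)B_x\big)=\Delta(x)\,w_\Gamma(x),
\]
both sides being zero if $I-x$ is singular. The whole fibre $t_x+N$ of $\Gamma$ has $\mu_T$-measure $[T:N]^{-1}$. By Fubini's theorem for $\Gamma\to G$, the measure $\mu_\Gamma(S)$ equals \eqref{eq:density}, and the part of $S$ where $\Delta(x)=0$ has measure zero.

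Where $\Delta(x)\neq0$, membership of $(t,x)$ in $S$ is the open condition $(I-x)^{-1}t\in T$. So the boundary of $S$ lies in the part of $S$ where $\Delta(x)=0$, and Chebotarev's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Apply Proposition \ref{prop:density} to the arboreal representation, using Lemmas \ref{lem:frob} and \ref{lem:dictionary}.
\end{proof}

\subsection{Products of abelian varieties and tori}
For these groups we can dispense with the growth condition by passing to an affine subspace.

\begin{prop}\label{prop:product}
Let $A$ be the product of an abelian variety and a torus, and let $\alpha\in A(K)$ be arbitrary. Then $\Dens_\ell(\alpha)$ exists. It is either zero or given by \eqref{eq:density} for an action as in Proposition \ref{prop:density} on a module of rank at most $b$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the image of the arboreal representation and $N$ its translation part. Write $V:=T\otimes\Q_\ell=V_1\oplus V_2$, where $V_1$ comes from the abelian variety and $V_2$ from the torus. For almost all $\p$, the eigenvalues of Frobenius on $V_i$ are algebraic numbers all of whose complex absolute values equal $(\#\F_\p)^{i/2}$. For $i=1$ this is Weil's theorem \cite[\S21]{Mum}; for $i=2$ the eigenvalues are $\#\F_\p$ times roots of unity. We consider only such primes. Let $W\subseteq V$ be the span of $N$. Since $1$ is not an eigenvalue, each Frobenius element has exactly one fixed point for the affine action on $V$, and exactly one for the induced affine action on $V/W$.

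We claim that $\Gamma$ fixes a point of $V/W$. As $N$ acts trivially there, the action factors through $\G$. Choose one Frobenius element $x\in\G$, with fixed point $o\in V/W$, and consider the orbit map $\theta:\G\to V/W$, $y\mapsto y\cdot o$. We have $\theta(xyx^{-1})=x\cdot\theta(y)$, so the differential of $\theta$ at $I$ intertwines $\Ad(x)$ with the linear action of $x$ on $V/W$. The Lie algebra of $\G$ lies in $\End(V_1)\oplus\End(V_2)$, so all eigenvalues of $\Ad(x)$ on it have complex absolute value $1$. No eigenvalue of $x$ has this property, hence the differential vanishes at $I$, and by equivariance it vanishes everywhere. Thus the analytic map $\theta$ is locally constant and the orbit of $o$ is finite. Its barycentre is the required fixed point.

The preimage $E\subseteq V$ of this point is a $\Gamma$-stable coset of $W$. By uniqueness of the fixed point in $V/W$, the fixed point in $V$ of every Frobenius element lies in $E$. Lemma \ref{lem:frob} now says that, for almost all $\p$, the order of $(\alpha\bmod\p)$ is coprime to $\ell$ if and only if Frobenius fixes a point of $E\cap T$. If $E\cap T$ is empty, the density is zero. Otherwise $E\cap T$ is a coset of $W\cap T$, and we identify the two by a translation. The translation part of the resulting affine action on $W\cap T$ contains $N$, which is open because it spans $W$. So Proposition \ref{prop:density} applies.
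\end{proof}

\section{The bound for the denominators}

\subsection{Preliminaries}
In this section we prove Theorem \ref{thm:integral} and deduce Theorems \ref{thm:rational} and \ref{thm:uniform}. We first make the problem local.

\begin{defi}
Let $F$ be a continuous real function on a manifold and $D$ a positive integer. We say that $D$ \emph{clears} $F$ at a point if there is a chart around that point such that
\[
D\int_U F\,dz\in\Z[1/\ell]
\]
for every compact open subset $U$ of the chart.
\end{defi}

Multiplying $F$ by a power of $\ell$ does not affect this property. The absolute value of the Jacobian of a change of charts is locally a constant power of $\ell$. So by the change of variables formula, if one chart has the property then every chart has it after shrinking. If $D$ clears $F$ at a point, so does every multiple of $D$.

\begin{lem}\label{lem:rules}
The following rules hold for continuous functions $F$.
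\begin{enumerate}
\item[(i)] If $D$ clears $F$ at every point of a compact open set $U\subseteq\Q_\ell^d$, then $D\int_UF\,dz\in\Z[1/\ell]$.
\item[(ii)] If $\pi$ is a submersion at $y$, then $D$ clears $F\circ\pi$ at $y$ if and only if it clears $F$ at $\pi(y)$.
\item[(iii)] Let $F$ be defined on $\Q_\ell^k$, and suppose that $|\det\varphi|\cdot(F\circ\varphi)=\ell^{-m}F$ for some $\varphi\in\GL_k(\Q_\ell)$ and some integer $m\geqslant1$. If $D$ clears $F$ at all non-zero points near $0$, then $D(\ell^m-1)$ clears $F$ at $0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), partition $U$ into finitely many small balls.

For (ii), choose charts in which $\pi$ is a coordinate projection. A compact open set in the source is a finite disjoint union of products of two balls, and the volume of a ball is a power of $\ell$. Both implications follow from Fubini's theorem.

For (iii), let $U$ be a compact open subset of a small enough neighbourhood of $0$. We have
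\[
(1-\ell^{-m})\int_UF\,dz=\int_UF\,dz-\int_{\varphi U}F\,dz
=\int_{U\setminus\varphi U}F\,dz-\int_{\varphi U\setminus U}F\,dz.
\]
The last two domains are compact open and do not contain $0$, so (i) applies to them.
\end{proof}

In the next three lemmas $G$ is a compact subgroup of $\GL(V)$ with Lie algebra $\g$, and we put $b:=\dim V$ and $d:=\dim\g$.

\subsection{Descent to the generalised $1$-eigenspace}

\begin{lem}\label{lem:descent}
Let $x\in G$, and let $V_0$ be its generalised eigenspace for the eigenvalue $1$. There is a compact subgroup $G_0$ of $\GL(V_0)$, containing $x_0:=x|_{V_0}$, such that $D$ clears $\Delta$ on $G$ at $x$ if and only if it clears $\Delta$ on $G_0$ at $x_0$.
\end{lem}

\begin{proof}
Write $V=V_0\oplus V'$ with $V'$ stable under $x$. The subgroup $H$ of $G$ preserving both summands contains $x$, and its Lie algebra is $\mathfrak h=\g\cap(\End(V_0)\oplus\End(V'))$. Thus $\g/\mathfrak h$ embeds, compatibly with $\Ad(x)$, in $\operatorname{Hom}(V_0,V')\oplus\operatorname{Hom}(V',V_0)$. As $x$ has no eigenvalue common to $V_0$ and $V'$, the map $1-\Ad(x)$ is bijective on $\g/\mathfrak h$. It follows that
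\[
G\times H\to G,\qquad (y,z)\mapsto yzy^{-1}
\]
is a submersion at $(I,x)$: up to right translations, its differential is $(Y,Z)\mapsto(1-\Ad(x))Y+Z$. Since $\Delta(yzy^{-1})=\Delta(z)$, Lemma \ref{lem:rules}(ii), applied to this map and to the projection $G\times H\to H$, allows us to replace $G$ by $H$.

For $z\in H$ we have $\Delta(z)=\Delta(z|_{V_0})\Delta(z|_{V'})$, and near $x$ the second factor is a constant power of $\ell$. Let $G_0$ be the image of $H$ in $\GL(V_0)$, and apply Lemma \ref{lem:rules}(ii) to the submersion $H\to G_0$.
\end{proof}

\subsection{Unipotent elements}

\begin{lem}\label{lem:log}
Let $u\in G$ be unipotent. The logarithm series maps an open neighbourhood of $u$ in $G$ isomorphically onto an open subset of $\g$. For $x$ in this neighbourhood we have $\Delta(x)=|\det\log x|$, and $x$ is unipotent if and only if $\log x$ is nilpotent.
\end{lem}

\begin{proof}
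By rescaling a basis in which $u$ is triangular, we may assume that $u$ lies in $\Omega:=I+\ell^2\Mat_b(\Z_\ell)$. The logarithm is an analytic isomorphism from $\Omega$ onto $\ell^2\Mat_b(\Z_\ell)$. It maps $G\cap\Omega$ into $\g$, because $\ell^n\log x=\log(x^{\ell^n})\in\g$ for large $n$. This restriction is an injective immersion between manifolds of the same dimension, which proves the first assertion. The others follow from
\[
\log x=(x-I)\Big(I-\frac{x-I}{2}+\frac{(x-I)^2}{3}-\cdots\Big),
\]
where the second factor commutes with $x$ and is congruent to $I$ modulo $\ell$.
\end{proof}

We now use the Jacobson--Morozov theorem, in the following form \cite[Chapter III, Theorem 17]{Jac}. If a Lie algebra $\g\subseteq\End(V)$ over a field of characteristic zero acts semisimply on $V$, then for every nilpotent endomorphism $e\in\g$ there are $h,f\in\g$ with
\begin{equation}\label{eq:triple}
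[h,e]=2e,\qquad[h,f]=-2f,\qquad[e,f]=h.
\end{equation}
For $e=0$ we take $h=f=0$. In particular, $e\in[\g,e]$. For $X\in\g$ we denote by $k(X)$ the codimension of $[\g,X]$ in $\g$.

\begin{lem}\label{lem:slice}
Suppose that $\g$ acts semisimply on $V$. Let $e\in\g$ be nilpotent and put $k:=k(e)$. Suppose that $D$ clears the function $|\det|$ on $\g$ at every $X$ near $e$ which is not nilpotent or satisfies $k(X)<k$. Then $D(\ell^{2b+d+k}-1)$ clears $|\det|$ at $e$.
\end{lem}

\begin{proof}
Choose $h,f$ as in \eqref{eq:triple}, so that $V$ and $\g$ become $\mathfrak{sl}_2$-modules. Decompose $\g$ into irreducible summands, of dimensions $n_i+1$, and let $\s$ be the span of their lowest weight vectors $Z_i$. Then
\[
\g=[\g,e]\oplus\s,\qquad \dim\s=k,\qquad [h,Z_i]=-n_iZ_i,\qquad\sum_{i=1}^k(n_i+2)=d+k.
\]

\emph{Restriction to the slice.} For $Z\in\s$ put $F(Z):=|\det(e+Z)|$. The map
\[
G\times\s\to\g,\qquad(y,Z)\mapsto y(e+Z)y^{-1}
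\]
pulls $|\det|$ back to $F(Z)$. The image of its differential at $(I,Z)$ is $[\g,e+Z]+\s$. This equals $\g$ for $Z=0$, hence for all small $Z$. For such $Z$, Lemma \ref{lem:rules}(ii) shows that an integer clears $|\det|$ on $\g$ at $e+Z$ if and only if it clears $F$ on $\s$ at $Z$.

\emph{The punctured slice.} Let $Z=\sum z_iZ_i$ be small and non-zero. If $X:=e+Z$ is nilpotent, then $X\in[\g,X]$, so
\[
2X-[h,X]=\sum_i(n_i+2)z_iZ_i
\]
is a non-zero element of $[\g,X]\cap\s$. Since $[\g,X]+\s=\g$, this forces $k(X)<k$. So whether or not $X$ is nilpotent, our assumption applies to it, and $D$ clears $F$ at $Z$.

\emph{Scaling.} The endomorphism $h$ of $V$ is diagonalisable with integer eigenvalues. Let $a\in\GL(V)$ act as $\ell^j$ on its $j$-eigenspace. The linear map $\varphi:X\mapsto\ell^2a^{-1}Xa$ fixes $e$, multiplies $Z_i$ by $\ell^{n_i+2}$, and satisfies $\det(\varphi(X))=\ell^{2b}\det X$. Its restriction to $\s$ therefore has determinant $\ell^{d+k}$ and satisfies $F\circ\varphi=\ell^{-2b}F$. We conclude by Lemma \ref{lem:rules}(iii) with $m=2b+d+k$.
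\end{proof}

\subsection{The uniform bound}

\begin{prop}\label{prop:local}
If $G$ is a compact subgroup of $\GL(V)$ and $b=\dim V$, then $q_b(\ell)^b$ clears $\Delta$ at every point of $G$.
\end{prop}

\begin{proof}
We use induction on $b$, the case $b=0$ being trivial. The function $\Delta$ factors through the image of $G$ acting on the semisimplification of $V$. By Lemma \ref{lem:rules}(ii) we may replace $G$ by this image, and so assume that $G$ acts semisimply. Then $\g$ acts semisimply too. Indeed, a $\g$-stable subspace is stable under some open normal subgroup of $G$. This subgroup acts semisimply by Clifford's theorem, and a complement stable under it is $\g$-stable.

By Lemma \ref{lem:descent} and the induction hypothesis, $D_{-1}:=q_b(\ell)^{b-1}$ clears $\Delta$ at every element of $G$ that is not unipotent. For $0\leqslant k\leqslant d=\dim\g$ put
\[
D_k:=D_{k-1}\cdot(\ell^{2b+d+k}-1).
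\]
We show by induction on $k$ that $D_k$ clears $\Delta$ at every unipotent $u\in G$ with $k(\log u)=k$. We already know that $D_{k-1}$ clears $\Delta$ at the elements that are not unipotent, and at the unipotent elements $x$ with $k(\log x)<k$. By Lemma \ref{lem:log} this gives the hypothesis of Lemma \ref{lem:slice} for $e=\log u$ and $D=D_{k-1}$. Hence $D_k$ clears $|\det|$ at $e$, and therefore $\Delta$ at $u$.

Thus $D_d$ clears $\Delta$ everywhere. It divides $q_b(\ell)^b$, because the exponents $2b+d,\dots,2b+2d$ are distinct, positive and at most $2b+2b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Let $\nu$ be the Haar measure attached to a non-zero left-invariant differential form of top degree on $G$. In every chart its density is locally a constant power of $\ell$. Partitioning $G$ into finitely many small compact open sets, on each of which $w$ is constant, we obtain from Proposition \ref{prop:local} that
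\[
q_b(\ell)^b\int_G\Delta\,w\,d\nu\in\Z[1/\ell].
\]
A small ball around $I$ is an open subgroup whose $\nu$-measure is a power of $\ell$, and it lies in the kernel of $G\to\GL_b(\F_\ell)$, which is a pro-$\ell$ group. So $\nu(G)$ is a power of $\ell$ times a divisor of
\[
\#\GL_b(\F_\ell)=\ell^{b(b-1)/2}\prod_{m=1}^b(\ell^m-1).
\]
Hence $q_b(\ell)/\nu(G)\in\Z[1/\ell]$, and the theorem follows from $\mu_G=\nu/\nu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Apply Theorem \ref{thm:integral} to the integral in Theorem \ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
By Proposition \ref{prop:product}, the density is zero or has the form \eqref{eq:density}, where $G$ is a closed subgroup of $\GL_r(\Z_\ell)$ with $r\leqslant b\leqslant2g$ and $w_\Gamma:G\to\Z[1/\ell]$ is locally constant. Theorem \ref{thm:integral} gives $q_r(\ell)^{r+1}\Dens_\ell(\alpha)\in\Z[1/\ell]$, and $q_r(t)^{r+1}$ divides $p_g(t)$ in $\Z[t]$.
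\end{proof}

\subsection{The case of elliptic curves}
We have not tried to make $p_g$ small, but for a given group the same steps give a better bound.

\begin{rem}
Suppose that $G$ is open in $\GL_2(\Z_\ell)$, so that $d=4$, or in the normaliser of a Cartan subgroup, so that $d=2$. By Lemma \ref{lem:rules}(iii), $\ell^2-1$ clears $|z|$ at every point of $\Q_\ell$. A compact subgroup of $\Q_\ell^\times$ is finite or open, so by Lemma \ref{lem:descent} the integer $\ell^2-1$ clears $\Delta$ at the elements of $G$ that are not unipotent. It also clears $\Delta$ at unipotent elements other than $I$: these occur only for $d=4$, and $x\mapsto\det(x-I)$ is a submersion there. At $I$ we take logarithms and apply Lemma \ref{lem:rules}(iii) to multiplication by $\ell$ on $\g$, with $m=d+2$. Taking $\#\GL_2(\F_\ell)$ into account, the factor in Theorem \ref{thm:integral} can be replaced by
\[
(\ell-1)(\ell^2-1)^2(\ell^{d+2}-1).
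\]
These are the denominators found for elliptic curves in \cite[Theorem 4]{LP}.
\end{rem}

\end{document}
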